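\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{Learning random CNF formulas from uniform solutions\\ up to the satisfiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

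\begin{document}
\maketitle

\begin{abstract}
We determine how many i.i.d.\ uniform solutions are needed to learn a random $k$-CNF formula on $n$ variables. For \emph{every} $k\ge3$ and \emph{every} positive density below the satisfiability threshold, the answer is
\[
n^{\Theta\left((k-1)^{-\log^* n}\right)}=n^{o(1)}.
\]
Valiant's algorithm learns the formula exactly from this many samples, and with fewer no algorithm achieves total variation error bounded away from $1$. The previous bound, due to Feng, Yang, Yu and Zhang, was polynomial in $n$ and required $k\ge10^5$ and density at most $2^{k-\widetilde O(k^{4/5})}$. Our upper bound rests on a structural property of the whole satisfiable phase: an assignment to a bounded number of variables is either refuted by a bounded number of clauses or has probability $n^{-o(1)}$ in a uniform solution.
\end{abstract}

\tableofcontents

\section{Introduction}

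A $k$-CNF formula $\Phi$ on a set $V$ of $n$ Boolean variables is a conjunction of clauses, each a disjunction of $k$ literals. When $\Phi$ is satisfiable, we write $\mu_\Phi$ for the uniform distribution on its solutions. We consider the problem of recovering $\Phi$ from independent samples of $\mu_\Phi$. This is the basic instance of learning a Markov random field whose interactions are hard constraints. The classical algorithm for it is due to Valiant.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Valiant's Algorithm~\cite{Val84}}

\smallskip
\textbf{Input}: $n$, $k$, and samples $\sigma_1,\dots,\sigma_T$ from $\mu_\Phi$.

\textbf{Output}: the conjunction $\widehat\Phi$ of all clauses on $k$ distinct variables that every $\sigma_i$ satisfies.
}}
\medskip

For every satisfiable formula, $O_k(n^k/\eps)$ samples give total variation error $\eps$ with constant probability. Exact learning can require exponentially many samples in the worst case~\cite{FYYZ25}. It is therefore natural to ask about typical formulas.

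The \emph{random formula} $\Phi(k,n,m)$ has $m$ clauses, whose $km$ literals are drawn independently and uniformly from the $2n$ literals. We take $m=\lfloor\alpha n\rfloor$ and call $\alpha$ the \emph{density}. For each $k\ge3$ there is a \emph{satisfiability threshold} $\alpha_\star(k)$. With high probability (w.h.p., meaning probability $1-o(1)$), the formula is satisfiable if $\alpha<\alpha_\star(k)$ and unsatisfiable if $\alpha>\alpha_\star(k)$. This was proved for large $k$, where $\alpha_\star(k)\sim2^k\ln2$, by Ding, Sly and Sun~\cite{DSS22}, and for all $k$ by Carenini~\cite{Car26} and by OpenAI~\cite{Ope26}. Feng, Yang, Yu and Zhang proved the following.

\begin{theorem}[\cite{FYYZ25}]\label{thm:previous}
If $k\ge10^5$ and $\alpha\le2^{k-\widetilde O(k^{4/5})}$, then with probability $1-o(1/n)$ over $\Phi=\Phi(k,n,\lfloor\alpha n\rfloor)$, Valiant's algorithm learns $\Phi$ exactly with probability $1-\eta$ from $O_k(n^{\exp(-\sqrt k)}\log\frac n\eta)$ samples.
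\end{theorem}

They asked whether the density can be raised to $2^k/\mathrm{poly}(k)$, and whether the number of samples can be made subpolynomial or polylogarithmic.

The natural endpoint of the first question is $\alpha_\star(k)$ itself, and the solution space changes drastically before that point. For large $k$ it shatters into clusters near density $2^k\ln k/k$~\cite{AC08}. At higher densities every cluster has frozen variables~\cite{AR09}. Close to the threshold, a bounded number of clusters are predicted to carry almost all the mass~\cite{KMRSZ07}. In that phase typical samples agree on many coordinates, so they obey many clauses that the formula does not imply. We show that none of these transitions affects the order of the exponent in the sample complexity.

\subsection{Our results: Learning random CNF formulas up to the satisfiability threshold}

Throughout the paper, $k\ge3$ and $0<\alpha<\alpha_\star(k)$ are fixed, $m=\lfloor\alpha n\rfloor$, and $\Phi=\Phi(k,n,m)$. Constants may depend on $k$ and $\alpha$. We write $\log$ for $\log_2$, and $\log^*n$ for the number of applications of $\log$ needed to bring $n$ down to at most $1$. Put
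\[
\kappa_n=(k-1)^{-\log^*n}.
\]

\begin{problem}\label{prob:learning}
Learning a random CNF formula from uniform solutions.
\begin{itemize}
\item \textbf{Input}: $n,k,\alpha$, and $T$ independent samples from $\mu_\Phi$.
\item \textbf{Output}: for \emph{exact} learning, a $k$-CNF formula $\widehat\Phi$ with $\mu_{\widehat\Phi}=\mu_\Phi$; for \emph{approximate} learning, any distribution $\nu$ on $\{0,1\}^V$ with $\dtv(\nu,\mu_\Phi)$ small.
\end{itemize}
\end{problem}

\begin{theorem}\label{thm:upper}
For every $k\ge3$ and $0<\alpha<\alpha_\star(k)$ there is $C>0$ such that w.h.p.\ $\Phi$ has the following property. For every $\eta\in(0,1)$, Valiant's algorithm learns $\Phi$ exactly with probability at least $1-\eta$ from $T=\lceil n^{C\kappa_n}\log\frac2\eta\rceil$ samples, in time $O(n^kT)$.
\end{theorem}

The unusual exponent is the right one, even for much weaker goals.

\begin{theorem}\label{thm:lower}
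For every $k\ge3$ and $0<\alpha<\alpha_\star(k)$ there is $c>0$ such that the following holds. If an algorithm outputs a distribution $\nu$ after seeing at most $n^{c\kappa_n}$ samples, then $\dtv(\nu,\mu_\Phi)=1-o(1)$ w.h.p.\ over the formula, the samples and the randomness of the algorithm.
\end{theorem}

So exact and approximate learning both have sample complexity $n^{\Theta(\kappa_n)}$ in the entire satisfiable phase. This quantity is subpolynomial and grows faster than every power of $\log n$. One feature of Theorem~\ref{thm:previous} is not retained: our exceptional set of formulas has probability $o(1)$, not $o(1/n)$.

\subsection{Our results: Marginal lower bounds in the whole satisfiable phase}

Theorem~\ref{thm:upper} follows from a statement about the solution space. For $\tau\in\{0,1\}^S$, let $\mu_\Phi(\tau)$ be the probability that a uniform solution agrees with $\tau$ on $S$. A set of clauses \emph{refutes} $\tau$ if no extension of $\tau$ satisfies all of them.

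\begin{theorem}\label{thm:marginal}
For every $k\ge3$ and $0<\alpha<\alpha_\star(k)$ there is $C>0$ such that, for each fixed $w\ge1$, the following holds w.h.p. For every set $S$ of $w$ variables and every $\tau\in\{0,1\}^S$, either
\begin{enumerate}
\item $\tau$ is refuted by at most $(w-1)/(k-\frac{17}8)$ clauses of $\Phi$, or
\item $\mu_\Phi(\tau)\ge n^{-Cw\kappa_n}$.
\end{enumerate}
\end{theorem}

The cases $w=1$ and $w=k$ give the following.

\begin{corollary}\label{cor:backbone}
W.h.p.\ every variable takes each of its values with probability at least $n^{-C\kappa_n}$. In particular, no variable is constant on the set of solutions. If $k\ge4$, then w.h.p.\ every clause on $k$ distinct variables that $\Phi$ implies contains all the literals of some clause of $\Phi$.
\end{corollary}

The construction in Section~\ref{sec:lower} shows that the smallest marginal is also at most $n^{-c\kappa_n}$.

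All these results transfer to the model in which each clause has $k$ distinct variables, since that model is ours conditioned on an event of probability bounded away from $0$. In that model, for $k\ge4$, Valiant's algorithm returns precisely the clauses of $\Phi$.

\subsection{Related works and open problems}

\paragraph{Related works}
The closest work is~\cite{FYYZ25}. We use its reduction from learning to resilience, a notion that goes back to work on pairwise hard constraints~\cite{BGS14,BCSV20}. The sequel~\cite{FYZ26} gives near-tight bounds for Valiant's algorithm on approximate learning of bounded-degree formulas under local lemma conditions. The forward problem of counting or sampling solutions of a given random formula has been solved at density $2^k/\mathrm{poly}(k)$~\cite{CLWYY24,HLY26}, and sampling has recently been extended to the reconstruction threshold~\cite{Rec26}. Our proof does not use these algorithms.

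Several of our tools have precedents. Lemma~\ref{lem:replace} is a many-round version of the replacement of literals by clauses used by Friedgut~\cite{Fri99} and by Abbe and Montanari~\cite{AM14}. Lemma~\ref{lem:lipschitz} uses the interpolation method~\cite{GT02,FL03} in the form given in~\cite{AM14}. Salez~\cite{Sal16} used that method to prove concavity in the degree distribution, and we apply it similarly to two different densities. The proofs of the satisfiability conjecture~\cite{Car26,Ope26} exploit the fact that deleting a variable leaves clauses with $k-1\ge2$ literals, which also drives our amplification step. Autarkies are from~\cite{MS85}, and closure operations like ours are standard in proof complexity~\cite{AR01}.

\paragraph{Open problems}
\begin{itemize}
\item \textbf{Running time.} Valiant's algorithm takes time $n^{k+o(1)}$. Is there an algorithm for the whole satisfiable phase whose exponent does not depend on $k$?
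\item \textbf{The exceptional probability.} In the condensed phase, physics heuristics suggest that one frozen cluster carries all but $n^{-c}$ of the mass with probability $n^{-O(c)}$. This would rule out an exceptional probability of $o(1/n)$ together with $n^{o(1)}$ samples. What is the true trade-off?
\item \textbf{Other models.} Does the analogous theorem hold for colourings of sparse random graphs?
\end{itemize}

\section{Technical overview}

\begin{definition}[Resilience~\cite{FYYZ25}]
A satisfiable formula $\Psi$ is \emph{$\theta$-resilient} if for every assignment $\tau$ to $k$ variables, either $\mu_\Psi(\tau)=0$ or $\mu_\Psi(\tau)\ge\theta$.
\end{definition}

\subsection{Sample complexity of Valiant's algorithm}

\begin{proposition}[\cite{FYYZ25}]\label{prop:valiant}
Valiant's algorithm learns a $\theta$-resilient $k$-CNF formula $\Psi$ exactly, with probability at least $1-\eta$, from any $T\ge\theta^{-1}(k\ln(2n)+\ln\frac1\eta)$ samples.
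\end{proposition}

\begin{proof}
A clause that $\Psi$ does not imply survives with probability at most $\e^{-\theta T}$, and there are at most $(2n)^k$ clauses. So with probability at least $1-\eta$ the output consists of exactly the implied clauses on $k$ distinct variables. Their conjunction is equivalent to $\Psi$, because a non-tautological clause on fewer variables is equivalent to the conjunction of its extensions to $k$ variables.
\end{proof}

Theorem~\ref{thm:marginal} with $w=k$ gives $\theta=n^{-O(\kappa_n)}$. Since $\ln n\le n^{\kappa_n}$ for large $n$, Theorem~\ref{thm:upper} follows.

\subsection{Resilience up to the satisfiability threshold}

We outline the proof of Theorem~\ref{thm:marginal} informally. It never describes the clusters. Its only global input is that the formula would remain satisfiable at a slightly higher density.

\paragraph{Most literals are cheap}
Interpolation shows that $\eps n$ further clauses reduce the number of solutions by a factor of only $\e^{O(\eps n)}$. This says nothing directly about fixing a few variables at the given value of $m$. To bridge the two scales, we observe that $\Phi$ already contains linearly many small pendant trees. Each one acts as a heavy penalty for falsifying one random literal, its \emph{port}. If typical solutions falsified many ports, removing the trees would gain more entropy than the interpolation bound allows. So typical solutions satisfy most ports. Since the ports are random, it follows that one can fix $s$ literals in succession, avoiding a small fraction of choices at each step, at a total cost of $\e^{O(s)}$.

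\paragraph{Freeing a set of variables}
To \emph{free} a set $S$ is to satisfy all its clauses through other variables. Each such clause has at least two other literals. We test one of them and fix it if it is cheap. Otherwise we set the second one to true and recurse on the clauses of that variable. This exploration is subcritical, so freeing $S$ costs $\e^{O(s)}$ except with probability about $2^{-s}$.

\paragraph{Amplification}
A union bound over all $S$ would now require $s=\Theta(\log n)$ and give polynomial sample complexity. To do better, delete $S$ and arrange the remaining literals of its clauses in $k-1$ columns. It suffices to free any one column, and the columns are independent. This raises the failure probability to the power $k-1$, while its dependence on $|S|$ worsens by one exponential. The step can be repeated $\log^*n-O(1)$ times, so $s=O(\kappa_n\log n)$ is enough.

\subsection{Lower bound of sample complexity}

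The same recursion can be run in reverse. It builds a tree formula whose root is false with probability at most $\e^{-H}$, and which appears as a component of $\Phi$ as long as $H(k-1)^{\log^*H}\le c\log n$. A clause attached to the root is invisible unless some sample makes the root false. There are polynomially many such components, so their errors add up to total variation distance $1-o(1)$.

\subsection{Obstacles in applying previous techniques}

The proof of Theorem~\ref{thm:previous} reveals variables until the formula breaks into small components, and it relies on most variables being nearly unbiased under conditioning. Frozen clusters destroy this property. There is also a difficulty for cavity arguments. Deleting a few clauses may create a new cluster far larger than all the old ones, so marginals before and after the deletion need not be comparable. We therefore work with unnormalized counts, which can only grow when clauses are deleted.

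\section{Resilience of random CNF formulas}

We first set up notation and state three lemmas. We derive Theorem~\ref{thm:marginal} from them in Section~\ref{sec:assemble} and prove them in Sections~\ref{sec:pinning}--\ref{sec:amplify}.

\subsection{Preliminaries of random CNF formulas}

A formula is a list of clauses, and a clause has $k$ ordered \emph{slots}, each holding a literal. We write $\vbl(\cdot)$ for the set of variables of a clause or of a set of clauses. For a formula $\Psi$ on $V$, let $\Sol(\Psi)\subseteq\{0,1\}^V$ be its set of solutions and $Z(\Psi)=|\Sol(\Psi)|$. For $X\subseteq\{0,1\}^V$ and a literal or clause $c$, let $X\wedge c$ be the set of members of $X$ that satisfy $c$.

We use two known results, both stated in our model.

\begin{theorem}[\cite{Car26,Ope26}; see~\cite{Gam26} for this formulation]\label{thm:variance}
Let $k\ge3$. Add independent random clauses one at a time, and let $H_n$ be the largest $j\le2^{k+1}n$ such that the first $j$ clauses are satisfiable. Then $H_n/n\to\alpha_\star(k)$ in probability, and $\mathrm{Var}(H_n)=O(n^{1+2/k})$.
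\end{theorem}

\begin{theorem}[{\cite[Section 3]{AM14}}]\label{thm:entropy}
Let $\alpha^*$ be the supremum of the densities at which the probability of unsatisfiability is $O((\log n)^{-1-\eps})$ for some $\eps>0$. For all but countably many $\beta\in(0,\alpha^*)$, the quantity $\frac1n\ln Z(\Phi(k,n,\lfloor\beta n\rfloor))$ converges in probability to a constant $\phi(\beta)\in[0,\ln2]$.
\end{theorem}

By Theorem~\ref{thm:variance} and Chebyshev's inequality, the probability of unsatisfiability is $O(n^{2/k-1})$ at every density below $\alpha_\star$. Hence $\alpha^*=\alpha_\star$. Call $\beta\in(0,\alpha_\star)$ \emph{regular} if it is not exceptional in Theorem~\ref{thm:entropy} and the non-increasing function $\phi$ is continuous at $\beta$. All but countably many $\beta$ are regular. At a regular $\beta$, monotonicity shows that the convergence also holds when the number of clauses is Poisson with mean $\beta n$.

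Put $b=\lceil\log^2n\rceil$. A formula is \emph{sparse} if any $f\le4b$ of its clauses contain at least $(k-\frac98)f$ distinct variables.

\begin{lemma}\label{lem:sparse}
$\Phi$ is sparse w.h.p.
\end{lemma}

\begin{proof}
Let $v$ be the largest integer below $(k-\frac98)f$. The probability that some $f$ clauses lie within some $v$ variables is at most $m^fn^v(v/n)^{kf}\le(\alpha(kf)^kn^{-1/8})^f$. The sum over $1\le f\le4b$ is $o(1)$.
\end{proof}

\subsection{Pinning values, autarkies and levels}

The first notion measures how many assignments survive $s$ rounds of fixing literals, when a $\delta$-fraction of the literals may be refused in each round.

\begin{definition}[Pinning value]
Let $\delta\in(0,1)$ and $X\subseteq\{0,1\}^V$. Put $\Gamma^\delta_0(X)=|X|$. For $s\ge1$, let $\Gamma^\delta_s(X)$ be the largest $z$ such that $\Gamma^\delta_{s-1}(X\wedge\ell)\ge z$ for all but at most $2n\delta$ literals $\ell$. A literal $\ell$ is \emph{costly for $(X,s)$} if $\Gamma^\delta_{s-1}(X\wedge\ell)<\Gamma^\delta_s(X)$.
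\end{definition}

By induction, $\Gamma^\delta_s(X)$ is non-decreasing in $X$, and $\Gamma^\delta_s(X)\le\Gamma^\delta_{s-1}(X)\le|X|$. At most $2n\delta$ literals are costly. More than $2n\delta$ literals satisfy $\Gamma^\delta_{s-1}(X\wedge\ell)\le\Gamma^\delta_s(X)$.

\begin{definition}[Autarkies]
For $I\subseteq V$, let $A(\Psi,I)$ be the number of assignments to $V\setminus I$ that satisfy every clause $c$ of $\Psi$ with $\vbl(c)\not\subseteq I$. We call these assignments \emph{autarkies outside $I$}. For $S\subseteq V$ put
\[
F(\Psi,S)=\max\{A(\Psi,I):S\subseteq I\subseteq V,\ |I|\le b\},
\]
with $F(\Psi,S)=0$ if $|S|>b$.
\end{definition}

Both $A$ and $F$ can only increase when clauses are deleted.

\begin{definition}[Levels]
A nonnegative function $L$ on formulas is an \emph{$(a,\eps)$-level} if it can only increase when clauses are deleted, and for every $S\subseteq V$,
\[
\Pr\bigl[\Phi\text{ is sparse and }F(\Phi,S)<L(\Phi)\bigr]\le a^{|S|}\eps.
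\]
\end{definition}

The three lemmas correspond to the three steps of the overview. Only the first uses $\alpha<\alpha_\star$.

\begin{lemma}\label{lem:pinning}
For every $\delta\in(0,1)$ there is $C_0$ such that, if $s\to\infty$ and $s=o(n)$, then w.h.p.
\[
\Gamma^\delta_s(\Sol(\Phi))\ge\e^{-C_0s}Z(\Phi)>0.
\]
\end{lemma}

\begin{lemma}\label{lem:first-level}
Let $a=2\e^{14k\alpha}$ and $\delta=1/(2a)$. If $s\ge1$ and $s=o(\log n)$, then for large $n$ the function $L_0(\Psi)=4^{-s}\Gamma^\delta_s(\Sol(\Psi))$ is an $(a,2^{-s})$-level.
\end{lemma}

\begin{lemma}\label{lem:amplify}
There is a constant $a_*$ such that the following holds for large $n$. Let $L$ be an $(a,\eps)$-level with $a\ge a_*$, and let $1\le\omega<1/\eps$. Put
\[
a'=\exp(a^k),\qquad\eps'=(\omega\eps)^{k-1},\qquad j_*=\frac{\ln(1/\eps')}{\ln a'}.
\]
If $8kj_*\le b$, then there is an $(a',\eps')$-level $L'$ with
\[
\Pr\bigl[\Phi\text{ is sparse and }L'(\Phi)<2^{-8kj_*}L(\Phi)\bigr]\le2/\omega.
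\]
\end{lemma}

\subsection{Verifying resilience (Proof of Theorem~\ref{thm:marginal})}\label{sec:assemble}

\paragraph{Parameters}
Let $a_0=\max\{2\e^{14k\alpha},a_*,3k\}$ and $a_{r+1}=\exp(a_r^k)$. Let $R$ be the largest $r$ with $a_r\le n$. We have $a_{r+1}\ge2^{a_r}$, while the numbers $u_r=a_r^{2k}$ satisfy $u_{r+1}=\exp(2k\sqrt{u_r})\le2^{u_r}$. Therefore
\[
\log^*n-O(1)\le R\le\log^*n.
\]
Also $\ln a_{r+1}\ge k\ln a_r$, so $\ln a_r\ge k^r$. Put
\[
s=\bigl\lceil(4w+2)(k-1)^{-R}\log n\bigr\rceil,\qquad\omega=2^{s/4}.
\]
Then $s=O(w\kappa_n\log n)$, and $\sqrt{\log n}\le s=o(\log n)$ for large $n$.

Define $x_0=s$ and $x_{r+1}=(k-1)(x_r-s/4)$. Since $k\ge3$, we have $x_{r+1}-s/2\ge(k-1)(x_r-s/2)$. Hence
\[
(k-1)^rs/2\le x_r\le(k-1)^rs.
\]
Let $\eps_r=2^{-x_r}$, so that $\eps_{r+1}=(\omega\eps_r)^{k-1}$ and $\eps_R\le n^{-2w-1}$. The numbers $j_r=\ln(1/\eps_r)/\ln a_r$ satisfy $j_r\le(1-1/k)^rs$. In particular $8kj_r\le b$ and $\sum_rj_r\le ks$.

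\paragraph{Iteration}
Start from the $(a_0,\eps_0)$-level $L_0$ of Lemma~\ref{lem:first-level} and apply Lemma~\ref{lem:amplify} $R$ times. This gives an $(a_R,\eps_R)$-level $L_R$. Since $2R/\omega=o(1)$, Lemmas~\ref{lem:sparse} and~\ref{lem:pinning} show that w.h.p.\ $\Phi$ is sparse and
\[
L_R(\Phi)\ge2^{-8k^2s}L_0(\Phi)\ge2^{-8k^2s}\,4^{-s}\,\e^{-C_0s}Z(\Phi)\ge n^{-Cw\kappa_n}Z(\Phi).
\]
There are at most $n^w$ sets $S$ of size $w$, and $n^wa_R^w\eps_R\le1/n$. So w.h.p.
\begin{equation}\label{eq:free}
F(\Phi,S)\ge n^{-Cw\kappa_n}Z(\Phi)>0\qquad\text{for all $S$ with $|S|=w$}.
\end{equation}

\paragraph{The dichotomy}
Assume that $\Phi$ is sparse and \eqref{eq:free} holds. Fix $S$ and $\tau\in\{0,1\}^S$, and let $I$ attain the maximum in $F(\Phi,S)$. Let $\cE$ be the set of clauses with all their variables in $I$.

Suppose $\tau$ extends to an assignment of $I$ that satisfies $\cE$. Combining it with any autarky outside $I$ gives a solution of $\Phi$. Hence $\mu_\Phi(\tau)\ge F(\Phi,S)/Z(\Phi)$, which is the second alternative.

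Otherwise, choose a minimal subset of $\cE$ that refutes $\tau$, and let $f$ be its size. After substituting $\tau$ it is a minimal unsatisfiable formula. By Tarsi's lemma~\cite{AL86}, such a formula has more clauses than variables. So the chosen clauses contain at most $w+f-1$ variables. We have $f<4b$, since any $4b$ clauses contain more than $b$ variables. Sparsity now gives $(k-\frac98)f\le w+f-1$, which is the first alternative. \qed

\subsection{Lower bound of the pinning value (Proof of Lemma~\ref{lem:pinning})}\label{sec:pinning}

\subsubsection{Comparing pinning values with random clauses}

\begin{lemma}\label{lem:replace}
Let $X\subseteq\{0,1\}^V$, $\delta\in(0,1)$ and $s,M\ge0$. If $c_1,\dots,c_M$ are independent random clauses, then
\[
\Pr\bigl[\,|X\wedge c_1\wedge\dots\wedge c_M|>k^s\,\Gamma^\delta_s(X)\bigr]\le(3k)^s\,\e^{-\delta^kM/2}.
\]
The same bound holds if the $c_i$ are independent uniform literals.
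\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$ the probability is zero. Let $s\ge1$ and $\lambda=\delta^k/2$. Let $B$ be the set of literals $\ell$ with $\Gamma^\delta_{s-1}(X\wedge\ell)\le\Gamma^\delta_s(X)$. A random clause has all its literals in $B$ with probability $p\ge2\lambda$. Extend the sequence of clauses indefinitely, and let $t$ be the index of the first such clause. Then
\[
\E\,\e^{\lambda t}=\frac p{\e^{-\lambda}-1+p}\le\frac p{p-\lambda}\le2.
\]
Suppose $t\le M$ and the event in the lemma occurs. Then some literal $\ell$ of $c_t$ satisfies
\[
|X\wedge\ell\wedge c_{t+1}\wedge\dots\wedge c_M|>k^{s-1}\Gamma^\delta_s(X)\ge k^{s-1}\Gamma^\delta_{s-1}(X\wedge\ell).
\]
Given $t$ and $c_t$, this has probability at most $k(3k)^{s-1}\e^{-\lambda(M-t)}$ by induction. The total probability is therefore at most
\[
(1-p)^M+2k(3k)^{s-1}\e^{-\lambda M}\le(3k)^s\e^{-\lambda M}.
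\]
The statement for literals follows because a random clause is implied by its first literal.
\end{proof}

\subsubsection{The cost of linearly many clauses}

\begin{lemma}\label{lem:lipschitz}
There are constants $K>0$ and $\bar\eps\in(0,\alpha/4]$ with the following property. Suppose $M/n\to\eps\in(0,\bar\eps)$, and let $\Phi_1$ consist of the first $m-M$ clauses of $\Phi$. Then w.h.p.\ $Z(\Phi_1)\le\e^{KM}Z(\Phi)$.
\end{lemma}

\begin{proof}
Fix a regular $\beta_2\in(\alpha,\alpha_\star)$ and put $\bar\eps=\min\{\alpha/4,(\beta_2-\alpha)/2\}$. Given $\eps$, choose regular densities $\beta_1\in(\alpha-2\eps,\alpha-\eps)$ and $\beta\in(\alpha,\alpha+\eps)$. Let $\psi(x)=x^{-1/(k-1)}$, and define $\lambda\in(0,1)$ by
\[
\psi(\beta)=(1-\lambda)\psi(\beta_1)+\lambda\psi(\beta_2).
\]
Then $\lambda\le K_0\eps$ for a constant $K_0$ independent of $\eps$. Partition $V$ into $V_1$ and $V_2$ with $|V_2|=\lceil\lambda n\rceil$, and put $\lambda_i=|V_i|/n$. Since $\psi$ is decreasing, $\lambda_1\psi(\beta_1)+\lambda_2\psi(\beta_2)\le\psi(\beta)$.

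For $t\in[0,1]$, let $\Psi_t$ consist of $\mathrm{Poisson}(t\beta n)$ random clauses on $V$ and, for $i=1,2$, of $\mathrm{Poisson}((1-t)\beta_i|V_i|)$ random clauses on $V_i$, all independent. Put $g(t)=\E\ln(1+Z(\Psi_t))$. Adding a clause that removes $Y$ of the $Z$ solutions changes $\ln(1+Z)$ by $-\sum_{r\ge1}\frac1r(\frac Y{1+Z})^r$.

For assignments $x^1,\dots,x^r$, let $Q_i$ be the fraction of the literals over $V_i$ that are false in all of them. Put $Q=\lambda_1Q_1+\lambda_2Q_2$. A random clause on $V_i$ is violated by all of $x^1,\dots,x^r$ with probability $Q_i^k$. For a random clause on $V$ the probability is $Q^k$. Hence
\[
g'(t)=n\,\E\sum_{r\ge1}\frac1{r(1+Z(\Psi_t))^r}\sum_{x^1,\dots,x^r\in\Sol(\Psi_t)}\Bigl(\sum_{i=1}^2\lambda_i\beta_iQ_i^k-\beta Q^k\Bigr).
\]
By H\"older's inequality,
\[
Q^k\le\Bigl(\sum_i\lambda_i\beta_iQ_i^k\Bigr)\Bigl(\sum_i\lambda_i\psi(\beta_i)\Bigr)^{k-1}\le\frac1\beta\sum_i\lambda_i\beta_iQ_i^k.
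\]
So $g(1)\ge g(0)$. The formula $\Psi_0$ is a disjoint union of two independent random formulas. Dividing by $n$ and using bounded convergence gives
\[
\phi(\beta)\ge(1-\lambda)\phi(\beta_1)+\lambda\phi(\beta_2)\ge\phi(\beta_1)-K_0\eps\ln2.
\]
By monotonicity, w.h.p.\ $\ln Z(\Phi_1)\le(\phi(\beta_1)+o(1))n$ and $\ln Z(\Phi)\ge(\phi(\beta)-o(1))n$. The lemma follows with $K=K_0$.
\end{proof}

\subsubsection{Gadgets and their ports}

Given $\delta$, fix $\zeta\in(0,\frac1{18})$ so small that
\begin{equation}\label{eq:zeta}
H_2(9\zeta)-\ln(1-\zeta)\le\delta^k/8,
\end{equation}
where $H_2$ is the binary entropy function in nats. Put $\Lambda=2\zeta^{-k}(1+\ln(3k))$. Next fix an integer $d$ so large that
\begin{equation}\label{eq:q}
q:=1-\bigl(1+(1-2^{1-k})^d\bigr)^{-(k-1)}\quad\text{satisfies}\quad k\,q^\zeta\,\e^{K(\Lambda+1)}\le\tfrac12.
\end{equation}
For a small constant $\rho>0$ chosen below, put $N=\lfloor\rho n\rfloor$ and $M=\lceil\Lambda N\rceil$. Let $\Phi_1$ consist of the first $m-M$ clauses of $\Phi$, and $\Phi_2$ of the last $M$. Fix a set $W$ of $\lfloor\zeta n\rfloor$ variables.

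\begin{definition}[Gadget]
A \emph{gadget} in $\Phi_1$ consists of a \emph{port clause} $(\ell\vee y_1\vee\dots\vee y_{k-1})$ and, for each $i\in[k-1]$, of $d$ clauses of the form $(\neg y_i\vee u_1\vee\dots\vee u_{k-1})$, with new variables $u_j$ in every clause. The $y$'s and $u$'s form the \emph{interior}. They must be distinct variables of $W$ with no other occurrence in $\Phi_1$. The literal $\ell$ is the \emph{port}, and its variable must lie outside $W$. The gadget is \emph{intact} if no clause of $\Phi_2$ meets its interior.
\end{definition}

Distinct gadgets have disjoint interiors. A gadget has $f=1+(k-1)d$ clauses and $v=(k-1)f$ interior variables. The expected number of gadgets is $\Theta(n^{v+f-(kf-1)})=\Theta(n)$, uniformly for $M\le m/2$. Changing one clause changes this number by at most $2k$. So for all sufficiently small $\rho$ there are w.h.p.\ at least $N$ gadgets. We keep the first $N$, ordered by the index of the port clause, and ignore the others.

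We also require $\Lambda\rho<\bar\eps$ and $k\Lambda\rho v\le\frac14$. The number of slots of $\Phi_2$ that fall in the $N$ interiors is then binomial with mean at most $(\frac14+o(1))N$. So w.h.p.\ at least $N/2$ gadgets are intact. We use two facts.

\begin{itemize}
\item[(G1)] The positions of the gadgets, and whether they are intact, are determined by the slots whose variables lie in $W$. Hence, given these positions and all slots other than the $N$ ports, the ports are independent and uniform among the literals outside $W$.
\item[(G2)] Suppose the port clause of a gadget is deleted and no clause outside the gadget meets its interior. Then in a uniform solution its interior is independent of all other variables, and $y_1\vee\dots\vee y_{k-1}$ is true with probability $q$. Indeed, the $y_i$ are independent, and each has odds $(1-2^{1-k})^d$ of being true.
\end{itemize}

\begin{lemma}\label{lem:ports}
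W.h.p., at most $2^{-N}Z(\Phi)$ solutions of $\Phi$ falsify the ports of $4\zeta N$ or more intact gadgets.
\end{lemma}

\begin{proof}
Let $\Psi$ be $\Phi_1$ without the $N$ port clauses, and put $X_0=\Sol(\Psi)$. The clauses of $\Phi_2$ are independent of $\Psi$. By Lemma~\ref{lem:replace} and the choice of $\Lambda$, except with probability $\e^{-N}$,
\begin{equation}\label{eq:ports1}
Z(\Psi\wedge\Phi_2)\le k^N\,\Gamma^\zeta_N(X_0).
\end{equation}

Now go through the ports $\ell_1,\dots,\ell_N$, using pinning values with parameter $\zeta$. If $\ell_i$ is costly for $(X_{i-1},N-i+1)$, skip it and put $X_i=X_{i-1}$. Otherwise put $X_i=X_{i-1}\wedge\ell_i$. In both cases $\Gamma^\zeta_{N-i}(X_i)\ge\Gamma^\zeta_{N-i+1}(X_{i-1})$, so $|X_N|\ge\Gamma^\zeta_N(X_0)$.

By (G1), each port is skipped with conditional probability at most $\zeta/(1-\zeta)\le2\zeta$. So w.h.p.\ at most $3\zeta N$ ports are skipped. By (G2), at least a $q^{3\zeta N}$ fraction of $X_N$ then satisfies all the skipped port clauses through their interiors. Hence
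\begin{equation}\label{eq:ports2}
Z(\Phi_1)\ge q^{3\zeta N}\,\Gamma^\zeta_N(X_0).
\end{equation}

A solution of $\Phi$ must satisfy every port clause with a false port through its interior. Apply (G2) to the intact gadgets in $\Psi\wedge\Phi_2$, conditioning on the values outside $W$. The number of solutions counted in the lemma is at most $q^{4\zeta N}Z(\Psi\wedge\Phi_2)$. By \eqref{eq:ports1}, \eqref{eq:ports2}, Lemma~\ref{lem:lipschitz} and \eqref{eq:q}, this is at most
\[
k^Nq^{\zeta N}Z(\Phi_1)\le k^Nq^{\zeta N}\e^{KM}Z(\Phi)\le2^{-N}Z(\Phi).\qedhere
\]
\end{proof}

\subsubsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{lem:pinning}]
Put $J=\lceil8\delta^{-k}(1+\ln(3k))s\rceil$ and $J'=J-\lfloor9\zeta J\rfloor\ge J/2$. Select $J$ of the intact gadgets uniformly without replacement, and let $\ell_1,\dots,\ell_J$ now denote their ports. For $G\subseteq[J]$ write $\ell_G=\bigwedge_{i\in G}\ell_i$.

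A solution not counted in Lemma~\ref{lem:ports} falsifies less than an $8\zeta$ fraction of the intact ports. By Hoeffding's inequality, it falsifies more than $9\zeta J$ selected ports with probability at most $\e^{-2\zeta^2J}=o(1)$. By Markov's inequality, w.h.p.\ at least half of all solutions satisfy at least $J'$ selected ports. In that case some $G$ of size $J'$ has
\[
|\Sol(\Phi)\wedge\ell_G|\ge2^{-J-1}Z(\Phi).
\]

Let $\Phi^\circ$ be $\Phi$ without the $J$ selected port clauses. Let $X$ be the set of solutions of $\Phi^\circ$ that satisfy each of these clauses through its interior. Then $X\subseteq\Sol(\Phi)\subseteq\Sol(\Phi^\circ)$. By (G2),
\begin{equation}\label{eq:survive}
|X\wedge\ell_G|=q^J|\Sol(\Phi^\circ)\wedge\ell_G|\ge q^J2^{-J-1}Z(\Phi).
\end{equation}

The set $X$ does not depend on the selected ports. By (G1), their conditional law given $X$ has density at most $(1-\zeta)^{-J}$ with respect to independent uniform literals. Apply Lemma~\ref{lem:replace} to each $G$ of size $J'$. By \eqref{eq:zeta}, the probability that some such $G$ has $|X\wedge\ell_G|>k^s\Gamma^\delta_s(X)$ is at most
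\[
\e^{H_2(9\zeta)J}(1-\zeta)^{-J}(3k)^s\e^{-\delta^kJ/4}\le(3k)^s\e^{-\delta^kJ/8}\le\e^{-s}.
\]
Together with \eqref{eq:survive}, this shows that w.h.p.
\[
\Gamma^\delta_s(\Sol(\Phi))\ge\Gamma^\delta_s(X)\ge k^{-s}q^J2^{-J-1}Z(\Phi)\ge\e^{-C_0s}Z(\Phi).
\]
Finally, $Z(\Phi)>0$ w.h.p.\ because $\alpha<\alpha_\star$.
\end{proof}

\subsection{Construction of the exploration process (Proof of Lemma~\ref{lem:first-level})}

The function $L_0$ can only increase when clauses are deleted. Fix $S$ and let $j=|S|$. We may assume $j\le s$, since otherwise $a^j2^{-s}\ge1$. We write $\Gamma$ for $\Gamma^\delta$.

\paragraph{The process}
Initially all clauses are \emph{undiscovered} and a queue is empty. To \emph{open} a variable $v$, scan the slots of each undiscovered clause in order, stopping at the first slot whose variable is $v$. If there is one, the clause becomes \emph{discovered} and joins the queue. The first two of its other slots are called its \emph{test slot} and its \emph{reserve slot}. They exist because $k\ge3$. Opening a variable a second time has no effect.

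The process first opens every variable of $S$. It then runs rounds $t=1,\dots,s$, stopping early if the queue is empty. Let $X_t$ be the set of assignments that satisfy all clauses undiscovered after round $t$ and all literals accepted up to then. Round $t$ removes the first clause from the queue and examines the literal $\ell_t$ in its test slot.
\begin{itemize}
\item If $\ell_t$ is not costly for $(X_{t-1},s-t+1)$, it is \emph{accepted}.
\item Otherwise it is \emph{rejected}, and the variable in the reserve slot is opened.
\end{itemize}
The process \emph{succeeds} if the queue is empty at the end.

We have $X_0\supseteq\Sol(\Phi)$. An acceptance gives $X_t=X_{t-1}\wedge\ell_t$, and a rejection gives $X_t\supseteq X_{t-1}$. By induction,
\begin{equation}\label{eq:invariant}
|X_t|\ge\Gamma_{s-t}(X_t)\ge\Gamma_s(\Sol(\Phi)).
\end{equation}

\paragraph{Success gives autarkies}
Consider the incidence multigraph of variables and clauses, with one edge per slot. Call $S$ \emph{tree-like} if the ball of radius $2s+2$ around $S$ is a forest with one variable of $S$ in each component. The expected number of paths through $f$ clauses from a given variable is at most $(k^2\alpha)^f$. Closing a cycle or returning to $S$ costs a further factor $O(s/n)$. So $S$ fails to be tree-like with probability at most $\e^{O(s)}/n$, which is at most $4^{-s}$ for large $n$.

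Suppose $S$ is tree-like and the process succeeds after $t$ rounds. Then the variables of $S$, the opened reserve variables and the accepted variables are all distinct. Let $I$ be the set of opened variables, so $|I|\le2s$. The set $X_t$ does not constrain $I$.

Restrict each member of $X_t$ to $V\setminus I$, and set the reserve literal of each rejection round to true. This gives $2^{-|I|}|X_t|$ assignments to $V\setminus S$. Each of them satisfies every clause of $\Phi$, since every discovered clause has a true test literal or a true reserve literal. By \eqref{eq:invariant}, $F(\Phi,S)\ge A(\Phi,S)\ge L_0(\Phi)$.

\paragraph{The probability of failure}
For a word $o\in\{\text{accept},\text{reject}\}^s$, define the \emph{blind run} of $o$. It follows the decisions in $o$ regardless of cost, and it does not read the test literal in rejection rounds. Suppose the real process fails with decisions $o$. Then the blind run of $o$ completes $s$ rounds and discovers more than $s$ clauses, and all of its rejected literals are costly.

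Fix $o$, with rejections in rounds $t_1<\dots<t_r$. Each query of the blind run concerns a single slot. So conditionally on its transcript, the slots remain independent. Moreover, each $\ell_{t_i}$ is uniform among the literals outside a set of at most $2s$ variables, because the only information about it is a list of negative answers from scans.

The set $X_{t_i-1}$ is determined by the accepted literals and the clauses undiscovered before round $t_i$. It therefore does not depend on $\ell_{t_1},\dots,\ell_{t_i}$. Integrate out $\ell_{t_1}$, then $\ell_{t_2}$, and so on. At each step only one remaining event involves the literal being integrated, and it has probability at most $2\delta$. So, given the transcript, all rejected literals are costly with probability at most $(2\delta)^r$.

The blind run opens at most $j+r$ variables. Given the past, each opening discovers a number of clauses dominated by $\mathrm{Bin}(m,2k/n)$. The total number $D$ of discovered clauses thus satisfies $\E\,8^D\le\e^{14k\alpha(j+r)}\le a^{j+r}$. Summing over $o$, the process fails with probability at most
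\[
\sum_{r=0}^s\binom sr(2\delta)^r\,a^{j+r}\,8^{-s}=a^j8^{-s}(1+2\delta a)^s=a^j4^{-s}.
\]
Hence $\Pr[F(\Phi,S)<L_0(\Phi)]\le a^j4^{-s}+4^{-s}\le a^j2^{-s}$. \qed

\subsection{Amplification of levels (Proof of Lemma~\ref{lem:amplify})}\label{sec:amplify}

\subsubsection{The new level}

Let $U_j$ be the set formed by $j$ independent uniform variables. For a formula $\Psi$, let $\widetilde L(\Psi)$ be the largest $z$ such that
\begin{equation}\label{eq:quenched}
\Pr_{U_j}\bigl[F(\Psi,U_j)<z\bigr]\le(2a)^j\omega\eps\qquad\text{for all }j\ge0.
\end{equation}
The value $z=0$ qualifies, the condition is closed in $z$, and the case $j=0$ bounds $z$ because $\omega\eps<1$. So $\widetilde L$ is well defined. Like $F$, it can only increase when clauses are deleted.

If $\widetilde L(\Phi)<L(\Phi)$, then \eqref{eq:quenched} fails at $z=L(\Phi)$ for some $j$. Since $L$ is an $(a,\eps)$-level, Markov's inequality gives
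\[
\Pr\bigl[\Phi\text{ is sparse and }\widetilde L(\Phi)<L(\Phi)\bigr]\le\sum_{j\ge0}\frac{a^j\eps}{(2a)^j\omega\eps}=\frac2\omega.
\]
Put $L'=2^{-8kj_*}\widetilde L$. It remains to show that $L'$ is an $(a',\eps')$-level. Fix $S$ and let $j=|S|$. We may assume $j\le j_*$, since otherwise $(a')^j\eps'>1$.

\subsubsection{Closure and columns}

For $H\subseteq V$, a clause is \emph{inner} if all its variables lie in $H$. It is a \emph{boundary clause} if exactly one of its slots has its variable in $H$. Let $\Phi^H$ consist of the clauses that avoid $H$. For $p\in[k-1]$, the $p$-th \emph{column} consists of the $p$-th literal outside $H$ from every boundary clause. Let $Y_p$ be the set of variables of this column.

\begin{lemma}\label{lem:closure}
If $\Phi$ is sparse, then there is a set $H\supseteq S$ with $|H|\le8kj$ and at least $|H\setminus S|/(k-1)$ inner clauses, such that
\[
F(\Phi,S)\ge2^{-|H|}F(\Phi^H,Y_p)\qquad\text{for every }p\in[k-1].
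\]
\end{lemma}

\begin{proof}
Start with an empty set $\cK$ of clauses, and maintain $H=S\cup\vbl(\cK)$. As long as there is a nonempty set $\cD$ of at most $3b$ clauses outside $\cK$ with $|\vbl(\cD)\setminus H|\le(k-\frac54)|\cD|$, add $\cD$ to $\cK$. At all times $|H\setminus S|\le(k-\frac54)|\cK|$.

We claim that $|\cK|\le8j$ throughout. If this holds before a step, then $|\cK|\le4b$ after it, and sparsity gives
\[
(k-\tfrac98)|\cK|\le|H|\le j+(k-\tfrac54)|\cK|.
\]
This proves the claim, and it also gives $|H|\le8kj\le b$. When the procedure stops, every nonempty set $\cD$ of at most $3b$ clauses outside $\cK$ satisfies
\begin{equation}\label{eq:expand}
|\vbl(\cD)\setminus H|>(k-\tfrac54)|\cD|.
\end{equation}
Taking $|\cD|=1$ shows that $\cK$ is the set of inner clauses and that every other clause meeting $H$ is a boundary clause. Taking $|\cD|=2$ as well shows that all slots of boundary clauses outside $H$ hold distinct variables.

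Fix $p$. We may assume $F(\Phi^H,Y_p)>0$. Let $I\supseteq Y_p$, with $|I|\le b$, attain this maximum. Let $\cE$ be the set of clauses of $\Phi^H$ with all their variables in $I$. We claim that the clauses of $\cE$ can be matched to distinct variables of their own outside $Y_p$.

Suppose not. By Hall's theorem, some $f$ clauses of $\cE$ contain fewer than $f$ variables outside $Y_p$. Since $|I|\le b$, we may assume $f\le b+1$. These clauses contain some number $u\le\min\{kf,b\}$ of variables of $Y_p$. Let $\cD$ consist of the $f$ clauses and the $u$ corresponding boundary clauses. Then $|\cD|\le3b$. Using $u\le kf$ and $k\ge3$,
\[
|\vbl(\cD)\setminus H|\le f+(k-1)u\le(k-\tfrac54-\tfrac k4)f+(k-1)u\le(k-\tfrac54)(f+u).
\]
This contradicts \eqref{eq:expand}, so the matching exists.

Consequently, some assignment $\xi$ to $I\setminus H$ satisfies $\cE$ and makes every literal of the $p$-th column true. Combining $\xi$ with any autarky of $\Phi^H$ outside $I\cup H$ gives an autarky of $\Phi$ outside $H$. Since $\Phi^H$ does not involve $H$,
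\[
F(\Phi,S)\ge A(\Phi,H)\ge A(\Phi^H,I\cup H)=2^{-|H\setminus I|}A(\Phi^H,I)\ge2^{-|H|}F(\Phi^H,Y_p).\qedhere
\]
\end{proof}

\subsubsection{Summing over closures}

Suppose $\Phi$ is sparse and $F(\Phi,S)<L'(\Phi)$. Then the set $H$ of Lemma~\ref{lem:closure} satisfies
\begin{equation}\label{eq:columns}
F(\Phi^H,Y_p)\le2^{8kj_*}F(\Phi,S)<\widetilde L(\Phi)\le\widetilde L(\Phi^H)\qquad\text{for all }p\in[k-1].
\end{equation}
We take a union bound over $H$. Fix $H\supseteq S$ of size $h\le8kj$, and put $v=h-j$ and $t=\lceil v/(k-1)\rceil$.

Reveal which slots have their variables in $H$, and reveal $\Phi^H$. This determines the number of inner clauses and the number $D$ of boundary clauses. The $k-1$ columns are now independent, and each consists of $D$ independent uniform literals outside $H$. The law of a column has density at most $2^D$ with respect to uniform literals on $V$. Applying \eqref{eq:quenched} to $\Phi^H$, the conditional probability that $F(\Phi^H,Y_p)<\widetilde L(\Phi^H)$ for all $p$ is at most
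\[
\bigl((4a)^D\omega\eps\bigr)^{k-1}=y^D\eps',\qquad\text{where }y=(4a)^{k-1}.
\]
If $j=0$, then $H=\emptyset$ and $D=0$, and we are done. Let $j\ge1$. A union bound over the choice of $t$ inner clauses gives
\begin{align*}
\E\bigl[\mathbf 1\{\text{at least $t$ inner clauses}\}\,y^D\bigr]
&\le\binom mt\Bigl(\frac hn\Bigr)^{kt}\Bigl(1+\frac{kyh}n\Bigr)^m\\
&\le\frac{(\alpha h)^t}{t!}\Bigl(\frac hn\Bigr)^{(k-1)t}\e^{\alpha kyh}
\le\Bigl(\frac hn\Bigr)^v\e^{(\alpha+\alpha ky)h}.
\end{align*}
There are at most $n^v/v!\le(n/h)^v\e^h$ sets $H$ of size $h$, and at most $8kj\le\e^{8kj}$ values of $h$. Therefore
\[
\Pr\bigl[\Phi\text{ is sparse and }F(\Phi,S)<L'(\Phi)\bigr]\le\eps'\exp\bigl(8k(2+\alpha+\alpha k(4a)^{k-1})\,j\bigr).
\]
If $a_*$ is large enough in terms of $k$ and $\alpha$, the right side is at most $\eps'\exp(a^kj)=(a')^j\eps'$. \qed

\section{Information-theoretic lower bound of sample complexity}\label{sec:lower}

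As in the lower bounds of~\cite{FYYZ25}, we hide one bit behind each of many rare events. Here the rare events have to be found inside the random formula.

\subsection{Trees with a strongly biased root}

A \emph{tree formula} is a rooted tree of variables and clauses. Each clause has the form $(y\vee\neg z_1\vee\dots\vee\neg z_{k-1})$, where $y$ is its parent and the $z_i$ are its children. It has \emph{strength} $H$ if the number of solutions with the root false is at most $\e^{-H}$ times the number with the root true. Let $D_y$ be the number of clauses with parent $y$, and put
\[
B=3+2^k\e^{k^2\alpha}/\alpha,\qquad\cost(\cT)=\sum_{y:\,D_y\ge1}D_y\ln(BD_y).
\]
The cost is at least the number of clauses.

\begin{lemma}\label{lem:tree}
For all large $H$, there is a tree formula of strength $H$ and cost $O(H(k-1)^{\log^*H})$.
\end{lemma}

\begin{proof}
Define $h_r=H$ and $h_{i-1}=\ln h_i$, where $r$ is chosen so that $h_0\in[4k,\e^{4k})$. Then $r\le\log^*H$ and $\sum_i1/h_i=O(1)$.

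Let $\cT_0$ be a root with $\lceil2^{k-1}h_0\rceil$ clauses whose children are leaves. Each clause multiplies the odds of a false root by $1-2^{1-k}$. So $\cT_0$ has strength $h_0$ and cost $O(1)$.

Let $\cT_i$ be a root with $D_i=\lceil h_i/(h_{i-1}-\ln k)\rceil$ clauses, each of whose children is the root of a copy of $\cT_{i-1}$. If the root is false, each clause needs a false child. In independent uniform solutions of the subtrees, this has probability at most $k\e^{-h_{i-1}}$ per clause. So $\cT_i$ has strength $h_i$.

We have $D_i=(1+O(1/h_{i-1}))\,h_i/h_{i-1}$ and $\ln(BD_i)=O(h_{i-1})$. Hence
\[
\frac{\cost(\cT_i)}{h_i}\le\Bigl(1+O\Bigl(\frac1{h_{i-1}}\Bigr)\Bigr)\Bigl((k-1)\frac{\cost(\cT_{i-1})}{h_{i-1}}+O(1)\Bigr).
\]
Since $\sum_i1/h_i=O(1)$ and $k-1\ge2$, this gives $\cost(\cT_r)=O(H(k-1)^r)$.
\end{proof}

\subsection{Sample complexity of approximate learning (Proof of Theorem~\ref{thm:lower})}

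Put $H=2c\kappa_n\ln n$. For small enough $c$, Lemma~\ref{lem:tree} gives a tree formula $\cT$ of strength $H$ and cost at most $(\ln n)/(10k)$. Let $y$ be its root. Add a \emph{marked clause} $(\ell\vee y\vee u_1\vee\dots\vee u_{k-2})$, where $u_0,\dots,u_{k-2}$ are new variables and $\ell\in\{u_0,\neg u_0\}$.

A \emph{copy} is a connected component of $\Phi$ that equals this formula, with either sign of $\ell$, up to renaming variables and reordering clauses. In a copy, $u_0$ is the only variable that occurs only in first slots. So the marked clause can be identified without looking at the sign of $\ell$.

\paragraph{There are many copies}
A copy has $f\le1+\cost(\cT)$ clauses and $v=(k-1)f+1\le kf$ variables. It has at most $\prod_zD_z!$ automorphisms. The expected number of copies is therefore at least
\begin{align*}
&\frac{(n-v)^v(m-f)^f}{\prod_zD_z!}\,(2n)^{-kf}\Bigl(1-\frac vn\Bigr)^{km}\\
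&\qquad\ge(1-o(1))\,\frac{nB^{-f}}{\prod_zD_z!}=\Omega\bigl(n\e^{-\cost(\cT)}\bigr)=\Omega(n^{0.9}).
\end{align*}
Changing one clause changes the number of copies by at most $2k$. By the bounded differences inequality, w.h.p.\ there are at least $n^{0.8}$ copies. We condition on this event and on satisfiability. Neither depends on the marked signs, so these signs remain independent and uniform.

\paragraph{Most copies are unseen}
Under $\mu_\Phi$ the copies are independent. The root of each is false with probability at most $\e^{-H}$, since the marked clause only lowers its odds of being false. Call a copy \emph{unseen} if its root is true in all $T\le n^{c\kappa_n}=\e^{H/2}$ samples. W.h.p.\ at least $n^{0.8}/2$ copies are unseen.

Give the algorithm all of $\Phi$ except the marked signs of the unseen copies. Changing any of these signs preserves $Z(\Phi)$ and leaves every sample a solution. So all choices of the hidden signs have the same likelihood, and they are independent and uniform given the data.

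\paragraph{The output misses the solutions}
Call a copy \emph{critical} in an assignment $x$ if $y,u_1,\dots,u_{k-2}$ are all false in $x$. A copy has a solution in which it is critical: set $\ell$ to true and all other variables to false. So it is critical under $\mu_\Phi$ with probability at least $2^{-v}=\Omega(n^{-0.1})$.

Let $\mathcal X$ be the set of assignments in which at least $\sqrt n$ unseen copies are critical. This set is determined by the data of the algorithm. When there are at least $n^{0.8}/2$ unseen copies, a Chernoff bound gives $\mu_\Phi(\mathcal X)=1-o(1)$.

On the other hand, a fixed $x\in\mathcal X$ can be a solution only if at least $\sqrt n$ hidden signs take prescribed values. Thus $\E\,\nu(\mathcal X\cap\Sol(\Phi))\le2^{-\sqrt n}$. By Markov's inequality, w.h.p.
\[
\dtv(\nu,\mu_\Phi)\ge\mu_\Phi(\mathcal X\cap\Sol(\Phi))-\nu(\mathcal X\cap\Sol(\Phi))=1-o(1).
\]
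This proves the theorem. \qed

\end{document}
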